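# Determining all moments and the limit distribution of first-passage time on self-similar networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact results for first-passage time (FPT) on fractals have mostly concerned either a fixed trap or the mean over all pairs of nodes in a particular model. We treat the distribution over all pairs, on any network built by repeatedly replacing each edge with a connected graph. That graph may contain cycles and needs no symmetry. We prove that every moment of the FPT has a closed form in the generation, give the mean explicitly, and show that the rescaled FPT has a limit distribution. For the treelike fractals of Lin, Wu, and Zhang, we obtain the exact second moment and the exact variance of the trapping time over trap positions. We also find the sharp tail of their limit distribution. It is an exponential multiplied by a power law and a nonconstant log-periodic function, all explicit.

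## I. Introduction

Random walks on fractals are a standard model of transport in disordered media [1]. Their efficiency is measured by the first-passage time (FPT) to a trap [2,3]. Two averages are usually considered. The partial mean first-passage time (PMFPT) fixes the trap and averages over sources, whereas the entire mean first-passage time (EMFPT) averages over both.

After work on the Sierpinski gasket [4] and the $T$ fractal [5,6], Lin, Wu, and Zhang [7] found the PMFPT to the central node and the EMFPT for a one-parameter family $T_g$ of treelike fractals. Means were later obtained for arbitrary traps [8,9], for wider classes of growing trees [10], and for particular edge replacements with cycles [11]. For a fixed trap, Haynes and Roberts [12] derived generating functions on several fractals and the second moment on the $T$ fractal; see also Ref. [13]. Scaling forms of the FPT distribution were proposed in Ref. [14], and diffusion limits of the walk were proved in Refs. [15,16]. These works do not evaluate the all-pairs FPT beyond its mean. The difficulty is that the generating function for a trap is a ratio of Green functions, so its average over traps is not a trace.

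In this paper we extend the results of Ref. [7] in three ways.

1. For every generating graph and every $k$, the $k$th moment has a closed form, both over all pairs and for any fixed trap [Eq. (8)]. The EMFPT is written out for every generator [Eq. (13)].
2. The rescaled all-pairs FPT converges in distribution, together with all its moments [Eq. (14)].
3. On $T_g$ we determine the second moment exactly [Eqs. (15) and (21)] and the tail of the limit distribution sharply [Eq. (24)].

## II. Construction and properties of the networks

The generator $G_1$ is a finite connected graph with two terminals $a,b$ and $n\ge1$ inner nodes. Each of its $M$ edges $e$ is oriented from $e^-$ to $e^+$. Let $G_0$ be a single edge from $a$ to $b$. To form $G_{g+1}$, replace each edge $e$ of $G_1$ by a copy of $G_g$, placing $a$ on $e^-$ and $b$ on $e^+$. Equivalently, replace each edge of $G_g$ by $G_1$. Orientations are used only in the construction.

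The network $G_g$ has $E_g=M^g$ edges, $I_g=n(M^g-1)/(M-1)$ inner nodes, and $N_g=I_g+2$ nodes. The fractal $T_g$ with parameter $m\ge1$ is generated by a star with $m+2$ leaves, two of which are the terminals. The choice $m=1$ gives the $T$ fractal and $m=2$ the Peano basin fractal.

Regard edges as unit resistors, and let $r$ be the resistance between the terminals of $G_1$. The terminal resistance of $G_g$ is then $r^g$. Let $u_g$ be the potential with $u_g(a)=-1$ and $u_g(b)=1$. Let $\gamma_g$ be the inverse of the Laplacian with both terminals grounded, extended by zero to the terminals. Put
$$
\bar u_e=\frac{u_1(e^+)+u_1(e^-)}2,\qquad \delta_e=\frac{u_1(e^+)-u_1(e^-)}2,\qquad \sigma_j=\sum_e\delta_e^{\,j}. \tag{1}
$$
Then $\sigma_0=M$ and $\sigma_2=1/r$. By the maximum principle $|\delta_e|\le1$, with strict inequality if $e$ has an inner endpoint. Hence $|\sigma_j|<M$ for $j\ge1$.

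Write $(e,x)$ for node $x$ of the copy placed on $e$. We have
$$
u_{g+1}(e,x)=\bar u_e+\delta_eu_g(x), \tag{2}
$$
$$
\gamma_{g+1}\big((e,x),(f,y)\big)=\mathbf 1_{e=f}\,\gamma_g(x,y)+r^g\sum_{s,s'=\pm}\frac{1+su_g(x)}2\,\frac{1+s'u_g(y)}2\,\gamma_1(e^s,f^{s'}). \tag{3}
$$
These relations are familiar from analysis on fractals [17]. To verify them, split a function on $G_{g+1}$ into a part harmonic inside each copy and parts supported on the inner nodes of single copies. The parts are orthogonal in energy. The first has $r^{-g}$ times the energy of its restriction to $G_1$. Minimizing this block-diagonal form gives Eq. (2), and inverting it gives Eq. (3).

Likewise, $u_g$ has energy $4/r^g$ and is orthogonal to all functions vanishing at the terminals. The resistance between any two nodes is therefore
$$
R_{xy}=\tfrac14r^g[u_g(x)-u_g(y)]^2+\gamma_g(x,x)+\gamma_g(y,y)-2\gamma_g(x,y). \tag{4}
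$$
Equation (3) also gives $0\le\gamma_g\le\rho_g\max\gamma_1$, where $\rho_g=1+r+\dots+r^{g-1}$.

## III. Random walks on networks with an arbitrary generator

At each step the walker moves to a uniformly chosen neighbor. Let $\tau_{xy}$ be the FPT from $x$ to $y$, with $\tau_{yy}=0$, and let $d_x$ be the degree of $x$. We study
$$
\langle\tau^k\rangle_g=\frac1{N_g(N_g-1)}\sum_{x,y}\mathbb E\,\tau_{xy}^k, \tag{5}
$$
which is the EMFPT for $k=1$.

### A. Moments and effective resistance

Let $\mathbf P_y$ be the transition matrix with node $y$ deleted. The entry $x$ of $\mathbf P_y^t\mathbf 1$ is $\mathbb P(\tau_{xy}>t)$. Expanding $(\mathbf I-\mathbf P_y)^{-k}\mathbf 1$ in powers of $\mathbf P_y$ gives Kac's formula [18],
$$
\mathbb E[\tau_{xy}(\tau_{xy}+1)\cdots(\tau_{xy}+k-1)]=k!\sum_{z_1,\dots,z_k}\prod_{i=1}^kd_{z_i}\,\mathcal G_y(z_{i-1},z_i),\qquad z_0=x. \tag{6}
$$
Here $\mathcal G_y$ is the inverse of the Laplacian grounded at $y$, which equals [19]
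$$
\mathcal G_y(x,z)=\tfrac12(R_{xy}+R_{zy}-R_{xz}). \tag{7}
$$
For the continuous-time walk with unit jump rate, the right side of Eq. (6) is the ordinary $k$th moment.

### B. Evolution law and closed form of all moments

*For every generator and every $k\ge1$, there are polynomials $P_\beta$ with rational coefficients such that*
$$
\sum_{x,y}\mathbb E\,\tau_{xy}^k=\sum_\beta P_\beta(g)\,\beta^g \tag{8}
$$
*for all $g$ beyond a threshold depending only on $k$. The sum runs over the nonzero numbers*
$$
\beta=r^i\sigma_{j_1}\cdots\sigma_{j_c},\qquad 0\le i\le k,\quad 0\le c\le k+2,\quad j_1+\dots+j_c\le2i .
$$
*For any fixed node $y$ of any generation, $\sum_x\mathbb E\,\tau_{xy}^k$ has the same form for large $g$.*

The proof adapts the evaluation of polynomial integrals by self-similarity [20] to products of Green functions. Define a *diagram* to be a sum
$$
X(g)=\sum_{x_1,\dots,x_P}\ \prod_{i=1}^P\theta_i(x_i)\,u_g(x_i)^{j_i}\prod_{\{i,i'\}}\gamma_g(x_i,x_{i'}). \tag{9}
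$$
Each weight $\theta_i$ is either the degree or the indicator of the inner nodes. The last product runs over the *lines* of a multigraph on the $P$ *points*, with loops allowed. The *order* of $X$ is $\sum_i j_i$, and the empty diagram equals 1. We rank diagrams first by number of points, then by number of lines, then by order.

A degree-weighted sum over $G_{g+1}$ splits exactly into such sums over the $M$ copies. A sum over inner nodes splits in the same way, with $n$ additional terms in which the point is fixed at an inner node of $G_1$. Split every sum in $X(g+1)$, insert Eqs. (2) and (3), and expand. Each resulting term is a constant times $r^{lg}X'(g)$, where the diagram $X'$ has $l\ge0$ fewer lines. Its order exceeds that of $X$ by at most $2l$.

A term has lower rank than $X$ unless no point is fixed, every line takes the first term of Eq. (3), and every factor $u$ takes the last term of Eq. (2). In that case each connected component of the multigraph lies in a single copy $e$. A component of order $J$ contributes $\delta_e^J$, and the components choose their copies independently. Thus
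$$
X(g+1)=\beta_XX(g)+\sum_{X'\text{ of lower rank}}C_{XX'}\,r^{lg}X'(g),\qquad \beta_X=\prod_{\text{components}}\sigma_J, \tag{10}
$$
with rational constants $C_{XX'}$.

Consider the sequences $r^{ig}X(g)$ with $0\le i\le k$, where $X$ has at most $k+2$ points, at most $k-i$ lines, and order at most $2i$. Their number depends only on $k$. By Eq. (10) they satisfy a closed triangular linear recursion with constant coefficients and diagonal entries $r^i\beta_X$. Each therefore has the form of Eq. (8).

Now insert Eqs. (4) and (7) into Eq. (6) and sum over $x,y$, separating the terminals from the inner nodes. The result is a linear combination of these sequences. Ordinary moments are combinations of rising factorial moments, so Eq. (8) follows. Solving the triangular recursion yields the polynomials $P_\beta$.

For a fixed node $y$ of $G_h$, view $G_{g+h}$ as $G_h$ with each edge replaced by $G_g$. Equations (2) and (3) hold with $G_h$ in place of $G_1$. One expansion then reduces $\sum_x\mathbb E\,\tau_{xy}^k$ to the same sequences, which completes the proof.

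### C. Exact solution for the entire mean first-passage time

For $k=1$ we can give the solution for all generators at once. Let $U_g=\sum_xu_g(x)$ and $Z_g=\sum_x[1-u_g(x)^2]$. For an inner node $v$ of $G_1$, let $d_v$ be its degree in $G_1$ and $o_v$ its in-degree minus its out-degree. The total weight given to $v$ by the interpolation in Eq. (3) is
$$
\mu_g(v)=1+\tfrac12(d_vI_g+o_vU_g). \tag{11}
$$
On copy $e$, the function $1-u_{g+1}^2$ equals the interpolation of its end values plus $\delta_e^2(1-u_g^2)$. Hence, starting from $U_0=Z_0=0$,
$$
U_{g+1}=\sigma_1U_g+\sum_vu_1(v)+I_g\sum_e\bar u_e,\qquad Z_{g+1}=\frac{Z_g}r+\sum_v\mu_g(v)[1-u_1(v)^2]. \tag{12}
$$

Let $\Gamma_g=\sum_{x,y}\gamma_g(x,y)$. Summing Eq. (3) over all pairs and over the diagonal gives
$$
\Gamma_{g+1}=M\Gamma_g+r^g\mu_g^\top\gamma_1\mu_g,\qquad
\operatorname{tr}\gamma_{g+1}=M\operatorname{tr}\gamma_g+r^g\Big[\sum_v\mu_g(v)\gamma_1(v,v)-\frac n4Z_g\Big].
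$$
The second relation uses $\sum_e[\gamma_1(e^+,e^+)+\gamma_1(e^-,e^-)-2\gamma_1(e^+,e^-)]=n$. This sum is the trace of the grounded Laplacian times its inverse.

Equations (6) and (7) give $\mathbb E\tau_{xy}+\mathbb E\tau_{yx}=2E_gR_{xy}$. Summing Eq. (4), we obtain
$$
\begin{aligned}
\langle\tau\rangle_g=\frac{M^g}{N_g(N_g-1)}\bigg\{&\frac{r^g}2\big(N_g^2-N_gZ_g-U_g^2\big)\\
&+2\sum_{j=0}^{g-1}M^{g-1-j}r^j\Big[N_g\sum_v\mu_j(v)\gamma_1(v,v)-\frac n4N_gZ_j-\mu_j^\top\gamma_1\mu_j\Big]\bigg\}.
\end{aligned} \tag{13}
$$
The EMFPT thus requires only one $n\times n$ matrix inverse and elementary sums.

### D. Limit distribution

*Let $\tau$ be the FPT between two uniformly chosen distinct nodes. For every generator,*
$$
\frac{\tau}{E_g\rho_g}\longrightarrow\Theta \tag{14}
$$
*in distribution and with all moments. For $r>1$ the moments of $\Theta$ are rational. For $r\le1$, $\Theta$ is a standard exponential variable times an independent bounded variable $\xi\ge0$, which is constant when $r=1$.*

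By Eq. (6), the $k$th moment of the left side is at most $k!\,C^k$ for a constant $C$. Such moments determine a distribution, so it suffices to prove that they converge.

*Case $r>1$.* Let $\bar X$ be the diagram $X$ with each weight normalized to a probability and each line divided by $\rho_g$. It is bounded. Terms with a fixed point now have weight $O(M^{-g})$. Equation (10) becomes a triangular recursion with constant rational coefficients and error $o(1)$.

For $P$ points and $l$ lines, its diagonal entry is $\beta_X/(M^Pr^l)$. This has modulus less than 1 unless $X$ has no lines and order zero, in which case $\bar X=1$. By induction on rank, every $\bar X$ has a rational limit. The limiting coefficients do not depend on which of the two weights a point carries. Consequently *the same $\Theta$ arises in continuous time, with source and trap drawn independently from $\pi_x=d_x/(2E_g)$.*

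*Case $r\le1$.* By Eq. (3), the mean $\bar\gamma_g$ of $\gamma_g$ at two independent points satisfies $\bar\gamma_{g+1}\le\bar\gamma_g/M+Cr^g$. Thus both $\bar\gamma_g$ and $r^g$ are $o(\rho_g)$. The bounded quantity $[\mathcal G_y(x,z)-\gamma_g(y,y)]/\rho_g$ therefore tends to zero in mean. The $k$th moment in Eq. (14) equals $k!$ times the average of $[2\gamma_g(y,y)/\rho_g]^k$, up to $o(1)$.

If $r<1$, the average of $\gamma_g(y,y)^k$ changes by $O(r^g+M^{-g})$ per generation. It therefore converges, which defines $\xi$.

If $r=1$, let $Y_{k,j}$ be the average of $[\gamma_g(y,y)/g]^ku_g(y)^j$. Up to $O(1/g)$, these averages obey a recursion that is triangular in $j$, has diagonal $\sigma_j/M$, and is independent of $k$. Thus $Y_{k,0}\to y_k$ implies $Y_{k,j}\to y_k\lim Y_{0,j}$. On the diagonal, the last term of Eq. (3) is a polynomial in $u_g(y)$; let $\chi$ be its limiting mean. The average of $\gamma_g(y,y)^{k+1}$ then grows by $(k+1)g^k[y_k\chi+o(1)]$ per generation. Induction gives $y_k=\chi^k$, so $\xi=2\chi$.

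## IV. Fluctuations of first-passage time on the treelike fractals

### A. Second moment in general trees

Passage times on a tree can be expressed through distances [21]. We need an identity for the second moment summed over all pairs.

Consider a tree with $E$ edges, $N=E+1$ nodes, and distances $\ell_{xy}$. Put $D_x=\sum_y\ell_{xy}$ and $W_j=\sum_{x,y}\ell_{xy}^j$. For an edge $e=\{x,y\}$ let $s_e=D_x+D_y$, and let $V=\sum_e(s_e-\bar s)^2$, where $\bar s$ is the mean over edges. Then
$$
\sum_{x,y}\mathbb E\,\tau_{xy}^2=(2E+1)\Big[(E-1)W_2-W_1+\frac V2\Big]+\frac{2W_1^2}E. \tag{15}
$$

To prove this, set $A=\sum_zD_z^2$, $B=\sum_zd_zD_z^2$, and $Q=\sum_{x,z}d_z\ell_{xz}^2$. Root the tree at $x$ and let $z'$ be the parent of $z$. For any function $f$,
$$
\sum_zd_zf(z)=\sum_{z\ne x}[f(z)+f(z')].
$$
The choices $f=\ell_{xz}$ and $f=\ell_{xz}^2$ give $\sum_zd_z\ell_{xz}=2D_x-E$ and $Q=2W_2-2W_1+NE$.

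Next take $f=(\ell_{xz}-\ell_{yz})^2$. It changes only along the path from $x$ to $y$ and equals $\ell_{xy}^2$ at both ends. Hence $\sum_zd_zf=2\sum_zf-2\ell_{xy}^2$. Summing over $x,y$ yields
$$
2A-B=2NW_1-EN^2-W_2. \tag{16}
$$
An edge that cuts off $n_e$ nodes has $|D_x-D_y|=|N-2n_e|$, and $W_1=2\sum_en_e(N-n_e)$. Therefore
$$
\sum_{e=\{x,y\}}(D_x-D_y)^2=EN^2-2W_1,\qquad 2B=V+\frac{(2W_1-NE)^2}E+EN^2-2W_1. \tag{17}
$$

Equations (6) and (7) give $\mathbb E\tau_{zy}=E\ell_{zy}+D_y-D_z$, whose sum over all pairs is $EW_1$. For $k=2$ they give
$$
\begin{aligned}
\sum_{x,y}\mathbb E[\tau_{xy}^2+\tau_{xy}]&=\sum_{y,z}d_z(N\ell_{zy}+D_y-D_z)(E\ell_{zy}+D_y-D_z)\\
&=ENQ+(6E+2)A-EB+EW_1-4W_1^2 .
\end{aligned}
$$
Substituting $Q$, $A$, and $B$ proves Eq. (15).

The PMFPT to $y$ is $F_y=E^{-1}\sum_x\mathbb E\tau_{xy}=(2+1/E)D_y-W_1/E$. The same substitution gives its variance over all trap positions,
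$$
\operatorname{Var}F=\frac{(2E+1)^2}{E^2N}\Big[\frac V4+\frac{W_1^2}{EN}-\frac{W_1+W_2}2\Big]. \tag{18}
$$

### B. Exact solution for the second moment in $T_g$

From now on $q=m+2$, $p=m+1$, $E=q^g$, and $L=2^g$. In this subsection a prime denotes the next generation.

Ordered node pairs at distance $\ell\ge2$ correspond to the $E(E-1)$ ordered pairs of distinct edges, namely the end edges of their paths. The $q^2$ pairs of offspring of two such edges span distances $2\ell-\eta_1-\eta_2$. Here $\eta_i=1$ for the offspring nearest the other edge, and $\eta_i=0$ for the remaining $p$. There are also $qpE$ ordered pairs of sibling edges, which span distance 2, and $2qE$ ordered pairs of adjacent nodes. Summing gives
$$
\begin{aligned}
W_1'&=2q^2W_1-2qE^2-2qpE,\\
W_2'&=4q^2W_2-8qW_1+2(q+1)E^2-2(2q^2-6q+1)E .
\end{aligned} \tag{19}
$$

The mean FPT between two existing nodes is multiplied by $2q$ at each generation [7]. Since $\mathbb E\tau_{xy}-\mathbb E\tau_{yx}=2(D_y-D_x)$, we have $D_x'=2qD_x$ up to a common additive constant, which does not affect $V'$. Dropping that constant, the cut formula above gives $D'=qs_e-p$ at the new middle node of $e=\{x,y\}$, and $D'=q(s_e+E-1)$ at its new leaves.

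Thus $(s'+p)/q$ equals $2s_e\pm(D_x-D_y)$ on two offspring of $e$, and $2s_e+E-1$ on the other $m$. Adding the variation between and within these families, and using Eq. (17), we find
$$
V'=4q^3V+2q^2(EN^2-2W_1)+2mqE(E-1)^2. \tag{20}
$$

With $W_1=W_2=2$ and $V=0$ at $g=0$, the solutions are
$$
\begin{aligned}
W_1&=\alpha_1E^2L+\frac2qE^2+\frac{2p}{2q-1}E,\\
W_2&=\alpha_2E^2L^2+\frac{4\alpha_1}qE^2L+\frac{14-2q}{3q^2}E^2+\frac{8q^3-12q^2-2}{q(2q-1)(4q-1)}E,\\
V&=\alpha_3E^3L^2-\frac{4p}{3q^2}E^3+\frac{2\alpha_1}{2q-1}E^2L+\frac{4p}{(2q-1)^2(2q+1)}E,
\end{aligned} \tag{21}
$$
where
$$
\alpha_1=\frac{2p^2}{q(2q-1)},\qquad \alpha_2=\frac{2p^2(6q-5)}{3q^2(4q-1)},\qquad \alpha_3=\frac{4p^2(2q^2-2q-1)}{3q^2(2q-1)^2(2q+1)} .
$$

The ratio $W_1/N$ is the EMFPT of Ref. [7]. Equations (15), (18), and (21) give $\langle\tau^2\rangle_g$ and $\operatorname{Var}F$ for all $g$ and $m$. Since $E_g\rho_g\sim EL$, they imply
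$$
\mathbb E\,\Theta=\alpha_1,\qquad \mathbb E\,\Theta^2=2\alpha_2+\alpha_3,\qquad
\lim_{g\to\infty}\frac{\operatorname{Var}F}{\langle\tau\rangle_g^2}=\frac{2m^2+6m+3}{3(m+1)^2(2m+5)} . \tag{22}
$$
For the $T$ fractal these numbers are $8/15$, $38336/51975$, and $11/84$. The last limit is positive for every $m$, so the PMFPT is not self-averaging over trap positions.

## V. Long-time survival with a random trap on the treelike fractals

Define
$$
c_0=0,\qquad c_{j+1}=\sqrt{\frac{p+c_j}q},\qquad \lambda_g=\prod_{j=1}^g\frac2{1+c_j},\qquad\lambda_*=\lim_{g\to\infty}\lambda_g . \tag{23}
$$
From $1-c_j=q(1-c_{j+1}^2)$ we get $\lambda_g=(2q)^g(1-c_g)$ and $1-c_j\le3^{-j}$. Hence $1\le\lambda_g\le\lambda_*\le4/3$.

*For every $m\ge1$, the limit distribution on $T_g$ satisfies*
$$
\mathbb P(\Theta>t)=\frac{e^{-\lambda_*t}}{\lambda_*}\prod_{j=1}^\infty\frac{m+1+e^{-\lambda_*t/2^j}}{m+2}\ \big[1+O(t^{-1/8})\big],\qquad t\to\infty. \tag{24}
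$$

By Sec. III D, we may prove this for a continuous-time walk with jump rate $\Lambda=(2q)^g$, drawing source and trap from $\pi$.

### A. Survival probability and eigenvalues

Let $\mathbf D$ and $\mathbf A$ be the degree and adjacency matrices. Let $0=\omega_0<\omega_1\le\cdots$ be the eigenvalues of $\Lambda(\mathbf I-\mathbf D^{-1}\mathbf A)$, with $\pi$-orthonormal eigenfunctions $\phi_j$. Put $w=1-\lambda/\Lambda$, $\mathbf K=(w\mathbf D-\mathbf A)^{-1}$, and
$$
\kappa_y(\lambda)=2^{1-g}K_{yy}=\sum_j\frac{\phi_j(y)^2}{\omega_j-\lambda}. \tag{25}
$$
For $\lambda<0$, the first-step equations give $\mathbb E\,e^{\lambda\tau_{xy}}=K_{xy}/K_{yy}$. Also $\sum_xd_xK_{xy}=1/(w-1)$. The generating function for a source drawn from $\pi$ is therefore $-1/[\lambda\kappa_y(\lambda)]$.

By reversibility, the survival probability is a sum of decaying exponentials whose amplitudes are nonnegative and total at most 1 [22]. The slowest rate $\lambda(y)$ has a nonnegative eigenfunction and hence a positive amplitude $a(y)$. Comparing poles shows that $\lambda(y)$ is the first positive zero of $\kappa_y$, and
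$$
a(y)=\frac1{\lambda(y)^2\,\kappa_y'(\lambda(y))}, \tag{26}
$$
where a prime now denotes $d/d\lambda$. By Cauchy interlacing, $\lambda(y)\le\omega_1$ and all other rates are at least $\omega_1$.

### B. Trap on an outermost node

Let $o$ be the central node. The outermost nodes lie at distance $2^{g-1}$ from $o$. They are all equivalent to the terminal $b$ under permutations of copies at successive levels.

We use the known decimation of these fractals [12,23]. Eliminating the newest nodes from $w\mathbf D-\mathbf A$ gives the corresponding matrix of $T_{g-1}$, with $w$ replaced by $qw^2-p$, divided by $qw-m/w$. Set $w_0=w$, $w_{j+1}=qw_j^2-p$, and $\Delta_j=qw_j-m/w_j$. Then
$$
K_{bb}=\frac{\Delta_0\cdots\Delta_{g-1}\,w_g}{w_g^2-1}.
$$
Since $w_{j+1}^2-1=qw_j\Delta_j(w_j^2-1)$ and $w_g'=-w_0\cdots w_{g-1}$, this becomes
$$
\kappa_b(\lambda)=\frac{2w_g}{(1+w)\,\lambda\,w_g'}. \tag{27}
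$$
As $w$ decreases from 1, $w_g$ first vanishes at $w=c_g$, where $w_j=c_{g-j}$. Thus
$$
\lambda(b)=\lambda_g,\qquad\kappa_b'(\lambda_g)=1/\lambda_{g-1}. \tag{28}
$$
A trap at $o$ separates $q$ copies of $T_{g-1}$, each trapped at a terminal. Hence $\omega_1\ge\lambda(o)=2q\lambda_{g-1}\ge6$.

### C. Averaging over the trap position

Let $\varepsilon=1-2^{1-g}\ell_{oy}$, which vanishes exactly at the outermost nodes. Appendix A proves, uniformly in $g$ and $y$, that
$$
\kappa_y(\lambda_g)\le-\varepsilon/3,\qquad\kappa_y(\lambda_g)=-\varepsilon+O(\varepsilon^2), \tag{29}
$$
and that for $1\le\lambda\le2$,
$$
\tfrac14\le\kappa_y'\le3,\qquad|\kappa_y''|\le6,\qquad|\kappa_y'-\kappa_b'|\le4\sqrt\varepsilon . \tag{30}
$$
As $\kappa_y$ increases on $(0,6)$, it follows that $\lambda(y)\ge\lambda_g+\varepsilon/9$ for every trap. For small $\varepsilon$, Eqs. (26) and (28)–(30) give
$$
\lambda(y)=\lambda_g+\lambda_{g-1}\varepsilon+O(\varepsilon^{3/2}),\qquad a(y)=\lambda_{g-1}/\lambda_g^2+O(\varepsilon^{1/2}).
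$$

Use these expansions when $\varepsilon\le t^{-3/4}$ and the lower bound otherwise. The remaining modes contribute at most $e^{-6t}$. Uniformly in $g$, the survival probability averaged over traps is
$$
\frac{\lambda_{g-1}}{\lambda_g^2}e^{-\lambda_gt}\Big\{\big[1+O(t^{-1/8})\big]\,\mathbb E\,e^{-\lambda_{g-1}\varepsilon t}+O\big(e^{-t^{1/4}/9}\big)\Big\}. \tag{31}
$$

A node drawn from $\pi$ is a random endpoint of a uniform edge. Locate that edge by choosing a branch at $o$ and then successively smaller copies. At each level, one copy touches the end nearest $o$ and $p$ copies begin halfway along. Therefore $\varepsilon$ converges in distribution to $\sum_{j\ge1}\eta_j2^{-j}$, where the $\eta_j$ are independent Bernoulli variables with mean $1/q$. Its Laplace transform is
$$
\Phi(x)=\prod_{j\ge1}\frac{p+e^{-x/2^j}}q .
$$

Define
$$
\nu=\log_2\frac{m+2}{m+1},\qquad\Psi(x)=x^\nu\Phi(x)\prod_{j\ge0}\Big(1+\frac{e^{-2^jx}}p\Big). \tag{32}
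$$
The identity $\Phi(2x)=\Phi(x)(p+e^{-x})/q$ gives $\Psi(2x)=\Psi(x)$. Since $\Psi$ is positive and continuous, $\Phi(x)$ is of order $x^{-\nu}$. The last error in Eq. (31) is therefore negligible. Letting $g\to\infty$ proves Eq. (24) at continuity points of the distribution, and right-continuity extends it to all large $t$.

Equivalently,
$$
\mathbb P(\Theta>t)\sim\lambda_*^{-1-\nu}\,\Psi(\lambda_*t)\,t^{-\nu}e^{-\lambda_*t}. \tag{33}
$$
The function $\Psi$ is not constant. It is analytic for $\operatorname{Re}x>0$, and $\Phi(2\pi i)\ne0$ because $p\ge2$. The last product in Eq. (32) diverges along $x=2\pi i+s$ as $s\downarrow0$, so $\Psi$ is unbounded there.

Averaging over traps thus multiplies the exponential decay of the least efficient trap by a power law with log-periodic oscillations. For the $T$ fractal, $\lambda_*\approx1.12$ and $\nu=\log_2(3/2)$.

## VI. Conclusions

Every moment of the FPT has a closed form on every network generated by iterating one edge replacement, for a fixed trap and for the average over all pairs. The rescaled all-pairs FPT always has a limit distribution. We wrote out the mean for all generators and the second moment for $T_g$; the remaining moments follow from the finite recursion of Eq. (10). Appendix B extends the closed forms to the Sierpinski gasket and the Vicsek fractals. The sharp tail is established only for $T_g$. For other generators with $r>1$, our method would first require locating the least efficient traps.

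## Appendix A: Estimates for an arbitrary trap

We first show that for every $y$ there is an outermost node $b$ such that the paths from $o$ to $y$ and to $b$ separate at a node $v$ with $\ell_{vy}\le\ell_{vb}/3$.

Consider a copy of $T_j$ rooted at a terminal, with $b$ to be chosen among its farthest nodes, and use induction on $j$. The case $j=0$ is immediate. If $y$ lies in one of the $p$ far subcopies, apply the hypothesis there.

Otherwise $y$ lies in the subcopy containing the root, and we take any farthest $b$. The diameter of this subcopy and the distance between its terminals both equal $h=2^{j-1}$. If $v$ is at distance $s$ from its far terminal, then $\ell_{vy}\le\min(s,h-s)$. Hence $\ell_{vb}=2s+(h-s)\ge3\ell_{vy}$, as claimed.

Put $\zeta_b=2^{1-g}\ell_{vb}$ and $\zeta_y=2^{1-g}\ell_{vy}$. Then
$$
\varepsilon=\zeta_b-\zeta_y,\qquad\zeta_y\le\zeta_b/3,\qquad\zeta_b+\zeta_y\le2\varepsilon. \tag{A1}
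$$

To prove Eq. (29), set $\lambda=\lambda_g$ and $\psi(x)=\mathbb E\,e^{\lambda_g\tau_{xo}}\ge1$. This is finite because $\lambda_g<\lambda(o)$. It satisfies $(w\mathbf D-\mathbf A)\psi=0$ away from $o$. Summing this equation over the subtree of a node $x$ with parent $x'$ gives
$$
0\le\psi(x)-\psi(x')=\frac{\lambda_g}\Lambda\sum_{z\text{ in subtree}}d_z\psi(z)\le2^{1-g}\,\tfrac49\max\psi,
$$
because the degrees there sum to at most $2E/q$. Summing along a path yields $\max\psi\le9/5$. Each increment is therefore at most $2^{1-g}$. Decimating one branch gives $\psi(b)=1/c_1$, so $\psi^2\le q/p\le3/2$ on the path from $o$ to $b$.

Delete $o$ from $w\mathbf D-\mathbf A$ and multiply on both sides by $\operatorname{diag}\psi$. The result is the Laplacian with conductances $\psi(x)\psi(x')$, grounded at $o$. Block inversion gives
$$
K_{yy}=\psi(y)^2[K_{oo}+J(y)],\qquad J(y)=\sum_{\{x,x'\}\text{ on the path from }o\text{ to }y}\frac1{\psi(x)\psi(x')} .
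$$
Since $K_{bb}=0$,
$$
\kappa_y(\lambda_g)=-2^{1-g}\psi(y)^2[J(b)-J(y)]. \tag{A2}
$$
The common part of the two paths cancels. Hence
$$
-\kappa_y(\lambda_g)\ge\tfrac23\zeta_b-\zeta_y\ge\zeta_b/3\ge\varepsilon/3 .
$$
On the remaining parts, $\psi/\psi(y)=1+O(\varepsilon)$ by Eq. (A1). Thus Eq. (A2) also equals $-(\zeta_b-\zeta_y)+O(\varepsilon^2)$. This proves Eq. (29).

For Eq. (30), use the spectral formula for resistance,
$$
\sum_{j\ge1}\frac{[\phi_j(x)-\phi_j(y)]^2}{\omega_j}=2^{1-g}\ell_{xy}\le2. \tag{A3}
$$
Averaging over $x$ with weight $\pi$ gives $\sum_{j\ge1}\phi_j(y)^2/\omega_j\le2$. For $j\ge1$ and $1\le\lambda\le2$, we have $(\omega_j-\lambda)^3\ge(\omega_j-\lambda)^2\ge\omega_j$. Differentiating Eq. (25) now gives the first two bounds. Finally, the Cauchy–Schwarz inequality with Eqs. (A1) and (A3) gives
$$
|\kappa_y'-\kappa_b'|\le\sum_{j\ge1}\frac{|\phi_j(y)^2-\phi_j(b)^2|}{\omega_j}\le\sqrt{2\varepsilon}\,\sqrt8=4\sqrt\varepsilon .
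$$

## Appendix B: Moments on the Sierpinski gasket and the Vicsek fractals

These networks have more terminals, but their moment sums still have the form of Eq. (8). The bases $\beta$ are now the eigenvalues of a finite rational matrix, and the coefficients are algebraic. It suffices to exhibit a finite family of sequences that is closed under one iteration and spans the moment sum.

For the Sierpinski gasket, $r=5/3$. Replace $u_g$ by the three harmonic functions equal to 1 at one corner and 0 at the others, and ground all corners in $\gamma_g$. By the splitting of Sec. II, the new harmonic functions are fixed linear combinations of the old ones on each copy. The last term of Eq. (3) and the first term of Eq. (4) become $r^g$ times fixed quadratic expressions in them. The family of Sec. III B, with the same bounds on points, lines, and order, is therefore closed.

A Vicsek fractal of generation $g+1$ consists of $f+1$ copies of generation $g$ joined by $f$ edges. Each copy has $f$ terminals at mutual distance $3^g-1$. Consider monomials of degree at most $k$ in $3^g$, the distances between points, and the distances from points to terminals. Sum them over at most $k+2$ points, each weighted by 1 or by its degree.

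Once the points are assigned to copies, each of these variables at generation $g+1$ is an affine function of the variables at generation $g$. The joining edges add only terms with points fixed at terminals. This finite family is therefore closed. By Eqs. (6) and (7) with $R_{xy}=\ell_{xy}$, it spans the $k$th moment sum.
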